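\documentclass[12pt,a4paper]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Supereulerian Graphs:\\ The Kernel v.~Collapsible Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove Catlin's conjecture that the collapsible graphs are the only graphs whose
contraction never affects the existence of a spanning closed trail. Our smallest
counterexample is planar and has 16 vertices. No finite list of exceptions repairs the
conjecture, and recognizing the graphs that can be safely contracted is
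$\Pi_2^p$-complete, even among 3-edge-connected graphs with no nontrivial collapsible
subgraph. We also obtain a non-collapsible graph that is $\Gamma$-connected for every
abelian group $\Gamma$ of order at least four.
\end{abstract}

\section{Introduction}

A graph is \emph{eulerian} if it is connected and all its degrees are even. It is
\emph{supereulerian} if it has a spanning eulerian subgraph, or equivalently a spanning
closed trail. Our graphs are finite and may have parallel edges but no loops. The
\emph{trivial} graph $K_1$ counts as eulerian. For a connected subgraph $H$ of $G$, the
\emph{contraction} $G/H$ is obtained by identifying all vertices of $H$ and deleting the
resulting loops.

Boesch, Suffel and Tindell~\cite{BST} asked for a characterization of supereulerian graphs,
and Pulleyblank~\cite{Pul} showed that recognizing them is NP-complete. The standard tool in
this area is the reduction method of Catlin~\cite{Cat88}. For a set $F$ of edges, let $O(F)$
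be the set of vertices incident with an odd number of edges of~$F$. We call
$F\subseteq E(H)$ an \emph{$X$-join} of $H$ if $O(F)=X$. The \emph{components} of $F$ are
those of the spanning subgraph $(V(H),F)$, and $F$ is \emph{connected} if it has only one.
A connected graph has an $X$-join for every \emph{even} set $X$, that is, for every vertex set
of even size. We call an even set $X$ \emph{bad} if there is no connected $X$-join. A graph is
\emph{collapsible} if it has no bad set, and \emph{reduced} if it has no nontrivial
collapsible subgraph.

\begin{theorem}[Catlin~\cite{Cat88}]\label{thm:catlin}
Let $H$ be a collapsible subgraph of $G$. Then $G$ is supereulerian if and only if $G/H$ is
supereulerian, and $G$ is collapsible if and only if $G/H$ is collapsible.
\end{theorem}

So in the search for a spanning closed trail we may keep contracting until the graph is
reduced. To describe how far any such method can go, Catlin defined the \emph{kernel} of the
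class of supereulerian graphs, below simply the kernel. It consists of all connected graphs
$H$ such that
$$
  G \text{ is supereulerian} \iff G/H \text{ is supereulerian}
$$
holds for every graph $G$ containing $H$ as a subgraph. The implication from left to right is
always true. The other one fails, for instance, for a 4-cycle in $K_{2,3}$. By
Theorem~\ref{thm:catlin} the kernel contains all collapsible graphs, and Catlin conjectured
that it contains nothing else (see \cite{Cat92,Cat96}, and \cite{CHoL} for the general theory of
kernels). In his notation the conjecture reads $\mathcal{SL}^O=\mathcal{CL}$.

\begin{conj}[Catlin]\label{conj}
Every graph in the kernel is collapsible.
\end{conj}

For related properties, larger classes of contractible subgraphs are known.
Catlin~\cite{Cat89} showed that 4-cycles may be contracted when we look for a nowhere-zero
4-flow. Ryj\'a\v{c}ek and Schelp~\cite{RS} extended the reduction method for dominating closed
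trails. For spanning closed trails, as far as we know, the conjecture has remained open. We
show that it is false in a strong sense.

\begin{theorem}\label{main}~
\begin{enumerate}
\item There is a reduced planar graph with 16 vertices and 24 edges that lies in the kernel.
\item For every $k\ge2$ there is a 2-connected reduced graph in the kernel such that
  \begin{enumerate}
  \item none of its nontrivial subgraphs with at most $k$ vertices lies in the kernel,
  \item none of its sets of at most $k$ vertices is bad, and
  \item for some even set $X$, each of its $X$-joins has at least $k$ components.
  \end{enumerate}
\item Every connected reduced graph is an induced subgraph of a 3-edge-connected reduced graph
  in the kernel.
\end{enumerate}
\end{theorem}

By 2(a), if we add any finite list of graphs from the kernel to the collapsible ones, some
nontrivial graph in the kernel still contains nothing to contract.

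We prove Theorem~\ref{main} in Section~\ref{sec:results}. Section~\ref{sec:testing} determines
the complexity of recognizing the kernel, and Section~\ref{sec:group} applies the counterexample
to group connectivity.

\section{The Kernel Conjecture and Results}\label{sec:results}

We first remove the supergraph $G$ from the definition of the kernel. Pairing conditions of the
following kind were used by Ryj\'a\v{c}ek and Schelp~\cite{RS}.

\begin{notation}
Let $M$ be a set of new edges with ends in $V(H)$, possibly parallel to each other or to edges
of $H$. A set $F\subseteq E(H)$ \emph{completes} $M$ if $(V(H),F\cup M)$ is eulerian.
\end{notation}

\begin{obs}\label{obs:criterion}
For a connected graph $H$ the following are equivalent:
\begin{enumerate}
\item $H$ lies in the kernel.
\item Every set of new edges can be completed.
\item Every matching of new edges can be completed.
\end{enumerate}
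\end{obs}

\begin{proof}
Assume 1, and let $G$ arise from $H$ by adding a set $M$ of new edges and subdividing each of them
once. Then $G/H$ is eulerian, so $G$ has a spanning eulerian subgraph. This subgraph uses both
edges at each subdividing vertex, so its edges in $H$ complete $M$. Thus 1 implies 2, and
clearly 2 implies 3.

Assume 3. Let $G\supseteq H$, and let $D\subseteq E(G)\setminus E(H)$ be the edge set of a
spanning eulerian subgraph of $G/H$. In $G$ we have $O(D)\subseteq V(H)$. Every component of $D$
meets $V(H)$ and contains an even number of vertices of $O(D)$. Pair up these vertices within
each component to get a matching $M$, and let $F$ complete $M$. Then $O(F\cup D)=\emptyset$.
The ends of each edge of $M$ are joined by a path in $D$, so $F\cup D$ is connected, and $G$ is
supereulerian.
\end{proof}

\begin{obs}\label{obs:closure}
The kernel is closed under identifying vertices. If a subgraph $K$ of $H$ lies in the kernel,
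then $H$ lies in the kernel if and only if $H/K$ does. A connected graph lies in the kernel
whenever each of its edges is in a subgraph from the kernel.
\end{obs}

\begin{proof}
The first claim follows from Observation~\ref{obs:criterion}, as new edges can be lifted to the
original graph and identifying vertices keeps a graph eulerian. The second follows from the first
and from the identity $G/H=(G/K)/(H/K)$. For the third, contract one nontrivial subgraph from the
kernel and use induction.
\end{proof}

We will exploit the two roles of a subdivided edge $uwv$ in a connected $X$-join. If $w\notin X$,
the join uses both edges, so the path connects $u$ to $v$ but offers no choice. If $w\in X$, the
join uses exactly one edge, so the path offers a choice of parity but connects nothing. In the
setting of Observation~\ref{obs:criterion}, two parallel subdivided edges turn out to provide a
connection in either case.

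\begin{dfn}
Let $N$ be a graph and $S$ a set of pairs of its vertices, called \emph{links}. The graph
$H_t(N,S)$ arises from $N$ by adding, for each link $uv$, a set of $t$ new \emph{middle vertices}
adjacent to $u$ and $v$ only. Thus each link is represented by a copy of $K_{2,t}$. The pair
$(N,S)$ is \emph{flexible} if for every even $X\subseteq V(N)$ there is an $X$-join $F$ of $N$ such
that the graph $(V(N),F\cup S)$ is connected.
\end{dfn}

\begin{theorem}\label{thm:flex}
If $(N,S)$ is flexible and $t\ge2$, then $H=H_t(N,S)$ lies in the kernel and has no bad set with
fewer than $t$ vertices.
\end{theorem}

\begin{proof}
Since $N$ has an $X$-join for every even $X$, both $N$ and $H$ are connected. Call a set
$F\subseteq E(H)$ \emph{tidy} if
\begin{enumerate}
\item[(i)] the graph $(V(N),(F\cap E(N))\cup S)$ is connected, and
\item[(ii)] for each link, the edges of $F$ in its copy of $K_{2,t}$ cover all vertices of that copy.
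\end{enumerate}
Every even $X\subseteq V(H)$ has a tidy $X$-join. Indeed, form a set $Q$ by taking both edges at
each middle vertex outside $X$ and one edge at each middle vertex in $X$. As $t\ge2$, we can do
this so that (ii) holds. Then $X\sd O(Q)$ is an even subset of $V(N)$, and we add to $Q$ the join
of $N$ that flexibility provides for it.

If $|X|<t$, every link has a middle vertex outside $X$. A tidy $X$-join contains both edges at
this vertex, so it is connected by (i) and (ii). Hence $X$ is not bad.

Now let $M$ be a set of new edges. Choose a tidy $O(M)$-join $F$ for which $L=(V(H),F\cup M)$ has
the fewest components. All degrees in $L$ are even, so $L$ has no bridge. Suppose that $L$ is
disconnected. By (ii) each of its components meets $V(N)$, and then by (i) the ends of some link
$uv$ lie in different components. By (ii) this link has middle vertices $a,b$ with $ua,vb\in F$.
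Since $u$ and $v$ are separated, $a\ne b$ and $va,ub\notin F$.

Replace $ua,vb$ by $va,ub$. No degree changes, and the join stays tidy. We removed one non-bridge
edge from each of two components of $L$, so both stay connected, and the new edges merge them.
This contradicts the choice of $F$. So $F$ completes $M$, and Observation~\ref{obs:criterion}
applies.
\end{proof}

It remains to find flexible pairs that give non-collapsible graphs. A proper vertex coloring is
\emph{complete} if every two colors appear together on the ends of some edge.

\begin{theorem}\label{thm:cycle}
Let $C$ be a cycle with a complete coloring by $q\ge4$ colors. Let $S$ consist of a spanning tree
on each color class, and let $H=H_t(C,S)$ with $t\ge2$.
\begin{enumerate}
\item The pair $(C,S)$ is flexible, so $H$ lies in the kernel.
\item Every connected subgraph $K$ of $H$ that contains $C$ has an even set $X$ such that each
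  $X$-join of $K$ has at least $\lfloor q/2\rfloor$ components.
\item Every nontrivial subgraph $K$ of $H$ that lies in the kernel contains $C$.
\end{enumerate}
In particular, $H$ is reduced.
\end{theorem}

\begin{proof}
Let $V_i$ consist of the vertices of color $i$ and the middle vertices of their links. The edges of
$H$ between different sets $V_i$ are exactly the edges of $C$.

1. For an even $X\subseteq V(C)$, the cycle has two complementary $X$-joins. Identify each color
class to a single vertex. The two joins become graphs on $q$ vertices whose union contains $K_q$.
The complement of a disconnected graph is connected, so one of the two graphs is connected. The
corresponding join is connected together with~$S$.

2. Choose a set $J_0$ of $\lfloor q/2\rfloor$ edges of $C$ whose ends have $2\lfloor q/2\rfloor$
different colors. Let $F_0$ consist of $E(C)\setminus J_0$ and one edge of $K$ at each middle
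vertex of $K$, and put $X=O(F_0)$. Consider any $X$-join $F$ of $K$, and let $J=E(C)\setminus F$.

The number of edges of $F$ leaving $V_i$ has the parity of $|X\cap V_i|$, and the same holds
for~$F_0$. Hence the numbers of edges of $J$ and of $J_0$ leaving $V_i$ have the same parity. So
at least $2\lfloor q/2\rfloor$ of the sets $V_i$ contain an end of an edge of $J$, which gives
$|J|\ge\lfloor q/2\rfloor$. The graph $C-J$ has $|J|$ components. Every middle vertex of $K$ is in
$X$ and so has degree one in~$F$. Therefore $F$ has $|J|$ components too.

3. Suppose that $K$ misses an edge of $C$. As $K/K$ is trivial, $K$ is supereulerian, so it contains
both edges at each of its middle vertices. Let $Q$ be the set of these edges. For each middle
vertex of $K$, put into $M$ a new edge joining its two neighbors. Then $O(M)=O(Q)$.

Let $F\subseteq E(K)$ complete $M$. No edge of $M$ meets a middle vertex, so $Q\subseteq F$. The
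set $F\setminus Q$ is a proper subset of $E(C)$ with no odd vertex, so it is empty. Thus $Q\cup M$
connects $V(K)$. It follows that $V(K)$ lies in a single set $V_i$, so $E(K)=Q$ and
$M\neq\emptyset$. Now add to $M$ one more copy of one of its edges. Again only $Q$ could complete
the resulting set, but now it leaves two vertices of odd degree. This contradicts
Observation~\ref{obs:criterion}.

Finally, a nontrivial collapsible subgraph of $H$ would lie in the kernel, so it would contain $C$
by~3 and have a bad set by~2.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,
  w/.style={circle,draw,fill=white,inner sep=2pt},
  b/.style={circle,draw,fill=black,inner sep=2pt}]
\node[w,label=above left:$v_0$]  (v0) at (-2,2) {};
\node[b,label=above right:$v_1$] (v1) at (2,2) {};
\node[b,label=below right:$v_2$] (v2) at (2,-2) {};
\node[b,label=below left:$v_3$]  (v3) at (-2,-2) {};
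\node[b,label=below:$v_4$] (v4) at (-0.9,-0.9) {};
\node[w,label=below left:$v_5$] (v5) at (0.9,-0.9) {};
\node[w,label=above left:$v_6$] (v6) at (0.9,0.9) {};
\node[w,label=above:$v_7$] (v7) at (-0.9,0.9) {};
\node[b] (a1) at (-2.3,0) {};     \node[b] (a2) at (-1.7,0) {};
\node[b] (b1) at (1.65,1.25) {};  \node[b] (b2) at (1.25,1.65) {};
\node[b] (c1) at (1.65,-1.25) {}; \node[b] (c2) at (1.25,-1.65) {};
\node[b] (d1) at (-1.15,0) {};    \node[b] (d2) at (-0.65,0) {};
\draw[line width=1.6pt] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v0);
\draw (v0)--(a1)--(v3)--(a2)--(v0);
\draw (v1)--(b1)--(v6)--(b2)--(v1);
\draw (v2)--(c1)--(v5)--(c2)--(v2);
\draw (v4)--(d1)--(v7)--(d2)--(v4);
\end{tikzpicture}
\caption{The graph $H_{16}$ lies in the kernel, but its black vertices form a bad set.
The cycle $C$ is drawn in bold.}
\label{fig:H16}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{main}, parts 1 and 2]
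Color the vertices of the cycle $C=v_0v_1\dots v_7$ by
$$1,\ 2,\ 3,\ 1,\ 4,\ 3,\ 2,\ 4$$
in this order. The coloring is complete, and $S=\{v_0v_3,v_1v_6,v_2v_5,v_4v_7\}$. We write $H_{16}$
for the graph $H_2(C,S)$. It is a cube with four edges replaced by 4-cycles
(Figure~\ref{fig:H16}), so it is planar and has 16 vertices and 24 edges. Theorem~\ref{thm:cycle}
gives part~1.

For part 2, let $q=2k+1$ and $t=k+1$. An Euler tour of $K_q$ defines a complete coloring of a
cycle $C$ of length $kq$. The graph $H_t(C,S)$ of Theorem~\ref{thm:cycle} is 2-connected, since it
arises from $C$ by adding ears. Property (b) follows from Theorem~\ref{thm:flex}, and the
remaining properties from Theorem~\ref{thm:cycle}.
\end{proof}

For part 3 we glue graphs along an edge, in the manner of the Haj\'os construction.

\begin{obs}\label{obs:glue}
Let the intersection of graphs $G_1$ and $G_2$ consist of one edge $e=uv$ and its ends.
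\begin{enumerate}
\item If $X_i$ is bad in $G_i$ for $i=1,2$, then $X_1\sd X_2$ is bad in $G_1\cup G_2$.
\item If $G_1$ and $G_2$ are reduced, then so is $G_1\cup G_2$.
\end{enumerate}
\end{obs}

\begin{proof}
1. Suppose that $F$ is a connected $(X_1\sd X_2)$-join, and let $F_i=F\cap E(G_i-e)$. The even sets
$O(F_i)$ and $X_i$ agree outside $\{u,v\}$, so either $F_i$ or $F_i+e$ is an $X_i$-join of $G_i$.
Each component of $F_i$ in $G_i$ contains $u$ or $v$, so $F_i+e$ is connected. As $X_i$ is bad, the
$X_i$-join must be $F_i$, and $u,v$ lie in different components of it. This holds for both $i$.
Hence $e\notin F$ by parity, and $F$ contains no path from $u$ to $v$, a contradiction.

2. Let $K$ be a nontrivial collapsible subgraph of $G_1\cup G_2$. If $K$ contains $u$ and $v$, we
may assume that it contains $e$. Then both graphs $K\cap G_i$ are nontrivial and so have bad sets,
which contradicts~1. Otherwise the two parts of $K$ share at most one vertex. One of them has an
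edge, and it is collapsible because it is $K$ or a contraction of~$K$. This is again a
contradiction.
\end{proof}

Call a connected graph $W$ \emph{critical} if it is not collapsible but $W/e$ is collapsible for
every edge $e$. A critical graph is reduced. Indeed, if $K$ were a collapsible subgraph with an
edge $e$, then $W/K$ would be a contraction of $W/e$, and $W$ would be collapsible by
Theorem~\ref{thm:catlin}. It is known that the Petersen graph $P$ is critical, and this can be
read off from the following bound.

\begin{theorem}[Catlin, Han and Lai~\cite{CHaL}]\label{thm:chl}
A connected reduced graph with $n\ge3$ vertices either is $K_{2,n-2}$ or has at most $2n-5$ edges.
\end{theorem}

In fact, $\emptyset$ is bad in $P$, as $P$ is cubic and not hamiltonian. By Theorem~\ref{thm:chl},
a nontrivial 3-edge-connected reduced graph satisfies $3n/2\le 2n-5$, that is, $n\ge10$. So
repeated contraction of collapsible subgraphs turns the 9-vertex graph $P/e$ into $K_1$, and $P/e$
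is collapsible.

\begin{notation}
Let $G$ and $W$ be nontrivial connected graphs. We write $G*W$ for a graph obtained from $G$ by
taking, for each edge of $G$, a new copy of $W$ and identifying one of its edges with that edge.
\end{notation}

By Observation~\ref{obs:glue}, $G*W$ is reduced if $G$ and $W$ are. The graph $(G*W)/G$ consists of
graphs of the form $W/e$ with one common vertex, so it is collapsible if $W$ is critical.

\begin{obs}\label{obs:petersen}
The graph $G*P$ is 3-edge-connected. It lies in the kernel if and only if $G$ does.
\end{obs}

\begin{proof}
The first claim holds because $G*P$ is connected and each of its edges lies in a copy of $P$.
If $G$ lies in the kernel, then so does $G*P$ by Observation~\ref{obs:closure}, as $(G*P)/G$ is
collapsible. Otherwise there is a graph $L\supseteq G$ such that $L/G$ is supereulerian and $L$ is
not. Glue a copy of $P$ to each edge of $G$ in $L$ to get $L'\supseteq G*P$. The empty set is bad
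in $L$ and in $P$, hence in $L'$ by Observation~\ref{obs:glue}. So $L'$ is not supereulerian,
although $L'/(G*P)=L/G$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
Let $R$ be connected and reduced. We may assume that it is nontrivial, since $K_2$ is reduced.
The graph $R*H_{16}$ lies in the kernel by Observation~\ref{obs:closure}. Therefore
$(R*H_{16})*P$ is a 3-edge-connected reduced graph in the kernel. As $H_{16}$ and $P$ are simple,
it contains $R$ as an induced subgraph.
\end{proof}

\section{Kernel testing}\label{sec:testing}

Under Conjecture~\ref{conj}, no nontrivial reduced graph would lie in the kernel. We show that
reduced graphs in fact carry the full difficulty of recognizing it. A CNF formula is
\emph{var-satisfiable} if it is satisfiable for every choice of signs, where each occurrence of a
variable receives its sign independently of the others.

\begin{theorem}[Szeider~\cite{Sze}]\label{thm:szeider}
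Deciding whether a CNF formula is var-satisfiable is $\Pi_2^p$-complete.
\end{theorem}

Let $\Phi$ be a CNF formula with at least one clause and no empty clause. We build a pair $(N,S)$
as follows. Take a vertex $z$ and one vertex for each occurrence of a variable. For a variable $x$
with occurrences $o_1,\dots,o_d$, add new vertices $p_1,\dots,p_{d-1}$ and the cycle
$$
  C_x = z\,o_1\,p_1\,o_2\,p_2\dots p_{d-1}\,o_d\,z ,
$$
which is a pair of parallel edges if $d=1$. Let $N$ be the union of these cycles. The vertices
that are not occurrences are called \emph{base vertices}. The set $S$ consists of a spanning tree
on the base vertices and, for each clause, a spanning tree on the occurrences in that clause.

For a truth assignment $\alpha$, let $Z_\alpha$ be the union of the sets $E(C_x)$ over all true
variables~$x$. The cycles meet only in $z$, so the sets $Z_\alpha$ are exactly the
$\emptyset$-joins of $N$. Consequently, if $F_0$ is one $X$-join of $N$, then the $X$-joins of $N$
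are exactly the sets $F_0\sd Z_\alpha$.

\begin{theorem}\label{thm:formula}
The graph $H_2(N,S)$ lies in the kernel if and only if $\Phi$ is var-satisfiable.
\end{theorem}

\begin{proof}
Let $\Phi$ be var-satisfiable. By Theorem~\ref{thm:flex} it suffices to show that $(N,S)$ is
flexible. Given an even set $X$, take an $X$-join $F_0$ of the connected graph $N$. For each
occurrence $o$ of a variable $x$, fix one edge $e_o$ of $N$ at $o$. Whether $e_o$ lies in
$F_0\sd Z_\alpha$ depends only on $\alpha(x)$, and it does so for exactly one of the two values.
Give $o$ the sign that makes its literal true for this value, and let $\alpha$ satisfy the
resulting formula. Then every clause has an occurrence that $F_0\sd Z_\alpha$ joins to a base
vertex. So this $X$-join is connected together with~$S$.

Conversely, let $H_2(N,S)$ lie in the kernel, and fix any choice of signs. Let $F_0$ be the set of
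all edges of $N$ at negative occurrences. Then $O(F_0)$ contains only base vertices. Pair them up
by a matching $M$ of new edges, and let $F$ complete $M$. The set $F$ contains both edges at each
middle vertex. These edges form edge-disjoint 4-cycles, so $O(F\cap E(N))=O(F_0)$. Hence
$F\cap E(N)=F_0\sd Z_\alpha$ for some~$\alpha$.

If the literal at an occurrence $o$ is false under $\alpha$, then neither edge of $N$ at $o$ lies
in~$F$. So if some clause were false, no edge of $F\cup M$ would leave the set formed by its
occurrences and the middle vertices of their links. This is impossible, since $F\cup M$ is
connected. Thus $\alpha$ satisfies the formula with the given signs.
\end{proof}

\begin{theorem}\label{thm:hard}
Deciding whether a graph lies in the kernel is $\Pi_2^p$-complete. The problem remains
$\Pi_2^p$-hard for 3-edge-connected reduced graphs.
\end{theorem}

\begin{proof}
Condition 3 of Observation~\ref{obs:criterion} places the problem in $\Pi_2^p$.
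Theorems~\ref{thm:szeider} and~\ref{thm:formula} give hardness. It remains to transform a
nontrivial connected graph $G$ into an equivalent instance that is reduced and 3-edge-connected.

Let $G_1$ arise from $G$ by replacing each edge with a path of length four. We claim that $G_1$ is
reduced. A nontrivial collapsible subgraph has minimum degree at least two, so it contains one of
these paths entirely. Let $a,b,c$ be the inner vertices of this path, in order. A connected
$\{a,c\}$-join must use $ab$ and $bc$, and then it uses no other edge at $a$ or $c$. This separates
$\{a,b,c\}$ from the remaining vertices, a contradiction.

On each of the paths choose three edges, and glue a copy of $H_{16}$ to each chosen edge. The
resulting graph $G_2$ is reduced by Observation~\ref{obs:glue}. Contracting the copies one at a
time turns $G_2$ into $G$, so by Observation~\ref{obs:closure} the graph $G_2$ lies in the kernel if
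and only if $G$ does. By Observation~\ref{obs:petersen}, $G_2*P$ is the required instance. Its size
is linear in the size of~$G$.
\end{proof}

\section{Group connectivity notes}\label{sec:group}

Let $\Gamma$ be a finite abelian group. Following Jaeger et al.~\cite{JLPT}, an arbitrarily
oriented graph $G$ is \emph{$\Gamma$-connected} if for every $\beta\colon V(G)\to\Gamma$ with zero
sum there is a mapping $E(G)\to\Gamma\setminus\{0\}$ whose net outflow at each vertex $v$ is
$\beta(v)$. We use three standard facts~\cite{JLPT,Lai00}. The property is preserved by adding
edges and by identifying vertices. If a subgraph $K$ and the contraction $G/K$ are
$\Gamma$-connected, then so is~$G$. The 4-cycle is $\Gamma$-connected whenever $|\Gamma|\ge5$.

\begin{theorem}[Lai~\cite{Lai99}]\label{thm:lai}
Every collapsible graph is $\Gamma$-connected for both groups $\Gamma$ of order four.
\end{theorem}

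Fu~\cite{Fu} proved the converse for a class of graphs defined by three excluded minors. We show
that the converse fails in general, even if all larger groups are included. The proof combines
$H_{16}$ with a graph whose existence was established by computer.

\begin{theorem}[Hu\v{s}ek, Moheln\'ikov\'a and \v{S}\'amal~\cite{HMS}]\label{thm:hms}
Some $\Z_2^2$-connected graph fails to be $\Z_4$-connected.
\end{theorem}

\begin{obs}\label{obs:groups}
The graph $H_{16}$ is $\Gamma$-connected if $\Gamma=\Z_4$ or $|\Gamma|\ge5$.
\end{obs}

\begin{proof}
Contracting the 4-cycles of the four links leaves a graph on four vertices that contains $K_4$, and
hence a spanning 4-cycle. This settles the case $|\Gamma|\ge5$.

Let $\beta\colon V(H_{16})\to\Z_4$ have zero sum. Orient both paths of each link $uv$ from $u$
to~$v$. If $w$ is a middle vertex and $uw$ carries $x$, then $wv$ must carry $x+\beta(w)$. So the
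admissible values of $x$ form the set $A_w=\Z_4\setminus\{0,-\beta(w)\}$. For the two middle
vertices $w,w'$ of a link, $A_w+A_{w'}$ contains two elements that differ by~2. This is clear if
one of the summands does. Otherwise each summand consists of two consecutive elements, and their
sum consists of three. Thus each link has two admissible settings, and switching between them
changes the outflow by 2 at $u$ and at $v$ and nowhere else.

Fix one of these settings on each link. The outflow $\beta'$ that the edges of $C$ must still
supply has zero sum, so the set $X$ of vertices where it is odd is even. As $(C,S)$ is flexible,
$C$ has an $X$-join $F$ with $F\cup S$ connected. Put the value 1 on $F$ and 2 on the rest of $C$.
The outflow now differs from $\beta$ by 2 on an even set $Y\subseteq V(C)$ and is correct
elsewhere. Take a $Y$-join of the connected graph $(V(C),F\cup S)$. Change the value from 1 to 3 on
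its edges in $F$, and switch the settings of its links. This gives the required mapping.
\end{proof}

\begin{theorem}\label{thm:groups}
There is a nontrivial reduced graph that is $\Gamma$-connected for every finite abelian group
$\Gamma$ with $|\Gamma|\ge4$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lai}, the graph from Theorem~\ref{thm:hms} is not collapsible. Contract its
edges for as long as this can be done without making it collapsible. We obtain a critical
$\Z_2^2$-connected graph $W_1$. In the same way $H_{16}$ yields a critical graph $W_2$ that is
$\Gamma$-connected for all groups in Observation~\ref{obs:groups}.

The graph $G=W_1*W_2$ is reduced. Each of its edges lies in a copy of $W_2$, so $G$ is
$\Gamma$-connected for $\Gamma=\Z_4$ and for $|\Gamma|\ge5$. The graph $G/W_1$ is collapsible
because $W_2$ is critical, so it is $\Z_2^2$-connected by Theorem~\ref{thm:lai}. Since $W_1$ is
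$\Z_2^2$-connected, so is~$G$.
\end{proof}

\section{Conclusions and open problems}

The kernel of the class of supereulerian graphs is strictly larger than the class of collapsible
graphs, and the difference is not accounted for by finitely many graphs. Theorem~\ref{thm:flex}
supplies new subgraphs that may be contracted in the search for a spanning closed trail. We do not
claim that $H_{16}$ is a smallest counterexample, and it would be interesting to determine the
minimum order.

Our constructions rely on switching along 4-cycles, and they have vertices of degree at least four.
Does the kernel contain a non-collapsible graph of girth at least five, or one of maximum degree
three?

Finally, Theorem~\ref{thm:hard} does not determine the complexity of recognizing collapsible
graphs. That problem lies in $\Pi_2^p$ by definition, and we leave open whether it is also
$\Pi_2^p$-complete.

\end{document}
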